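\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fpbar}{\overline{\FF}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\uhp}{\mathfrak{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
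\newcommand{\Nm}{\mathrm{N}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Modular units in characteristic $p$]{Modular units and Hilbert modular forms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mod $p$ Hilbert modular functions with neither zeros nor poles on the ordinary locus, for a totally real field in which $p$ is unramified. They are constant unless the field is quadratic and $p$ is inert. In that case they form a group of infinite rank, described by the cusp forms of weight two with equal Satake parameters at $p$. We prove that every mod $p$ cusp form of paritious weight is then a polynomial in these units, their derivatives, and the partial Hasse invariants and their inverses. We also prove that cup products of units account for all the cohomology of top weight contributed by the supersingular locus.
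\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime which is unramified in a totally real field $F$ of degree $d>1$. This paper is about the mod $p$ Hilbert modular functions which are invertible on the ordinary locus; we call them \emph{modular units}. The classical modular units \cite{KL} have divisors supported at the cusps, correspond to Eisenstein series, and generate the field of modular functions. For $d>1$, Koecher's principle rules out anything of the kind in characteristic zero. In characteristic $p$ the non-ordinary locus is a natural substitute for the cusps. It is cut out by the partial Hasse invariants \cite{AG}, which by a theorem of Diamond and Kassaei \cite{DK} are responsible for all negative weights. Their weights are linearly independent, however, so they produce no units. We show that non-constant units exist precisely when $F$ is quadratic and $p$ is inert, that they correspond to \emph{cusp} forms, and that there are enough of them to build every mod $p$ cusp form of paritious weight.

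To state the results we need some notation. For $N>3$ prime to $p$, let $X_N$ be a connected Hilbert modular variety of full level $N$ over $\Fpbar$, and let $U_N$ be its ordinary locus (see \S\ref{sec:HMV}). The group $G=\SL_2(\Ad_F^{p\infty})$ acts on the limits $X_\infty$ and $U_\infty$, and hence on the group of modular units
$$\CU=\bigcup_N\CO(U_N)^\times .$$

Suppose that $d=2$ and $p$ is inert. The complement of $U_N$ is then the supersingular locus, a configuration of projective lines with dual graph $\Gamma_N\backslash\CT$. Here $\CT$ is the $(p^2+1)$-regular tree, and $\Gamma_N$ is a $p$-arithmetic group in a totally definite quaternion algebra. Let $E_N$ be the group of $\Gamma_N$-invariant integer-valued functions $\phi$ on the vertices of $\CT$ such that
\begin{equation}\label{eq:eigen}
\sum_{b\sim a}\phi(b)=2p\,\phi(a)\qquad\text{for every vertex $a$,}
\end{equation}
and put $E=\bigcup_N E_N$. Note that $2p$ is the Ramanujan bound for these graphs. Under the Jacquet--Langlands correspondence, $E\otimes\CC$ comes from the Hilbert cusp forms of weight $(2,2)$ whose Satake parameters at $p$ are equal. An example is the base change of any elliptic curve over $\QQ$ with good reduction at $p$ and $a_p=0$.

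\begin{theorem}\label{thm:units}
If $d=2$ and $p$ is inert in $F$, then taking divisors defines a $G$-equivariant isomorphism
$$\CU/\Fpbar^\times\ \stackrel{\sim}{\longrightarrow}\ E,$$
and $E$ has infinite rank. In all other cases $\CU=\Fpbar^\times$.
\end{theorem}

For the rest of the introduction we assume that $d=2$ and $p$ is inert. Forms of weight $(k_1,k_2)$ are sections of $\omega_1^{k_1}\otimes\omega_2^{k_2}$, and the partial Hasse invariants $H_1,H_2$ have weights $\hh_1=(-1,p)$ and $\hh_2=(p,-1)$. Using the Kodaira--Spencer isomorphism $\Omega^1\cong\omega_1^2\oplus\omega_2^2$, we write $du=\partial_1u+\partial_2u$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m_1,m_2\ge0$. Every section of $\omega_1^{2m_1}\otimes\omega_2^{2m_2}$ over $U_N$ which vanishes at the cusps is a finite sum of products
$$u_0\prod_{i=1}^{m_1}\partial_1u_i\prod_{j=1}^{m_2}\partial_2u'_j,\qquad u_0,u_i,u'_j\in\CU.$$
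In particular, every function on $U_N$ which vanishes at the cusps is a sum of modular units.
\end{theorem}

The units here are allowed to have higher level than $N$. Along the way we show that they generate the function field of $X_\infty$, and that they separate the points and tangent vectors of $U_\infty$. For holomorphic forms the theorem gives:

\begin{corollary}\label{cor:forms}
Let $f$ be a mod $p$ Hilbert cusp form of weight $(k_1,k_2)$.
\begin{enumerate}
\item If $k_1\equiv k_2\bmod 2$, or if $p=2$, then $f$ is a polynomial in $H_1^{\pm1}$, $H_2^{\pm1}$ and the $u$, $\partial_1u$, $\partial_2u$ for $u\in\CU$.
\item If $(k_1,k_2)\in\ZZ\hh_1+\ZZ\hh_2$, then for large $n$ the form $(H_1H_2)^nf$ is a sum of holomorphic forms which vanish only at supersingular points.
\end{enumerate}
\end{corollary}

The units also explain the cohomology created by the loops in the supersingular locus. Let $\overline U_N$ be the complement of this locus in a smooth projective toroidal compactification of $X_N$, and let $\ell\ne p$. A unit $u$ of level $N$ has a Kummer class $(u)\in H^1(\overline U_N,\QQ_\ell(1))$. By a Tate class we mean a class fixed by a power of Frobenius.

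\begin{theorem}\label{thm:symbols}
The space of Tate classes in $H^2(\overline U_N,\QQ_\ell(2))$ is isomorphic to $H_1(\Gamma_N\backslash\CT,\QQ_\ell)$, and is spanned by the traces to level $N$ of the cup products $(u)\cup(u')$ with $u,u'\in\CU$.
\end{theorem}

Thus the elements of $K_2(\overline U_N)$ predicted by Beilinson's analogue of the Tate conjecture (see \cite{AS}) can all be made from symbols of modular units.

The closest earlier work is that of Tian and Xiao \cite{TX2}. They compute the intersection matrix of the supersingular curves, and remark in their introduction that, by the Hodge index theorem, the classes of these curves become dependent when the Satake parameters coincide. That some multiple of each $\phi\in E$ is the divisor of a unit is a direct consequence of this remark. We remove the multiple using the theorem of \cite{DK} and the congruence subgroup property. The main work lies in Theorems~\ref{thm:main} and~\ref{thm:symbols}, which show that these very special eigenforms generate everything else. The first is proved with a valuation at a superspecial point and Chai's density theorem \cite{C2}. The second rests on the non-vanishing of a triple product $L$-value with prescribed components at $p$.

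We leave two questions open. We do not construct the additional divisor classes which the Tate conjecture predicts for equal Satake parameters, and which are asked for in \cite{TX2}. Nor do we know whether the units separate the cusps, which is why Theorem~\ref{thm:main} is stated for cusp forms.

\section{Hilbert modular varieties}\label{sec:HMV}

Throughout, $N$ denotes an integer greater than $3$ and prime to $p$. Fix a polarization module, and let $X_N$ be a connected component of the moduli space over $\Fpbar$ of polarized abelian varieties with real multiplication by $\CO_F$ and full level $N$ structure \cite{R}. We choose the components compatibly and put $X_\infty=\varprojlim X_N$. The group $G=\SL_2(\Ad_F^{p\infty})$ acts on $X_\infty$ on the right, through prime-to-$p$ quasi-isogenies preserving the polarization. The element $-1$ acts trivially, and $X_\infty\to X_N$ is a pro-\'etale Galois cover whose group is the principal congruence subgroup $K_N\subset G$. We write $G_0=\mu_2(\Ad_F^{p\infty})$ for the centre of $G$, and we put $G_\ell=\SL_2(F\otimes\QQ_\ell)$ and $\widetilde G=\GL_2(\Ad_F^{p\infty})$.

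The minimal compactification $X_N^*$ is a normal projective variety obtained by adding finitely many cusps \cite{C1}. In particular every regular function on $X_N$ is constant. The union $U_N^*$ of the ordinary locus and the cusps is affine, with coordinate ring $R_N=\CO(U_N)$. We let $I_N\subset R_N$ be the ideal of the cusps, and we put $R=\bigcup_N R_N$ and $U_\infty^*=\operatorname{Spec}R$.

\begin{theorem}[Chai {\cite[\S5]{C2}}]\label{thm:chai}
If $x\in U_\infty(\Fpbar)$ and $\ell\nmid pN$, then the image of $xG_\ell$ in $X_N$ is Zariski dense.
\end{theorem}

\begin{lemma}\label{lem:covers}
Suppose that $d=2$ and $p$ is inert. If $p\nmid m$, then every \'etale $\ZZ/m$-torsor on $X_N$ becomes trivial on some $X_{N'}$.
\end{lemma}

\begin{proof}
The surface $X_N$ lifts to characteristic zero together with a smooth compactification whose boundary has normal crossings \cite{R}. By \cite[XIII]{SGA1}, it has as many $\ZZ/m$-torsors as the corresponding complex surface. By the congruence subgroup property \cite{Se}, the fundamental group of the latter has profinite completion $K_N\times\SL_2(\CO_{F,p})$. The second factor has no non-trivial abelian quotient of order prime to $p$, since $\SL_2(\FF_{p^2})$ is perfect. Hence all the torsors come from characters of $K_N$.
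\end{proof}

\section{Hilbert modular forms in characteristic $p$}

Let $\BB=\operatorname{Hom}(\CO_F,\Fpbar)$. The Hodge bundle is a sum of line bundles $\omega_\beta$ for $\beta\in\BB$, and for $\kk=\sum k_\beta\ee_\beta$ we put $\omega^\kk=\bigotimes\omega_\beta^{k_\beta}$. These bundles are $G$-equivariant. The Kodaira--Spencer isomorphism $\Omega^1\cong\bigoplus\omega_\beta^2$ and the partial Hasse invariants $H_\beta$ are $G$-invariant. When $d=2$ and $p$ is inert, we write $\BB=\{1,2\}$.

\begin{lemma}\label{lem:oneforms}
If $d=2$ and $p$ is inert, then $H^0(X_N,\Omega^1)=0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to rule out a non-zero form of weight $(2,0)$. By \cite[Corollary 1.2]{DK}, such a form would give $n_1,n_2\ge0$ for which $(k_1,k_2)=(2,0)-n_1\hh_1-n_2\hh_2$ satisfies $pk_1\ge k_2$ and $pk_2\ge k_1$. Then either $k_1,k_2\ge1$ or $k_1=k_2=0$. The first is impossible, because $k_1+k_2=2-(p-1)(n_1+n_2)$ would force $n_1=n_2=0$. The second is impossible because $k_1+pk_2\equiv2\bmod(p^2-1)$.
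\end{proof}

We next recall the standard facts about $q$-expansions (see \cite{R}, \cite{C1} and \cite[\S9]{DS}). The $R_N$-module $M=H^0(U_N,\omega^\kk)$ is finitely generated. An element $f\in M$ has an expansion $\sum a_{c,\nu}(f)q^\nu$ at each cusp $c$, where $\nu$ runs over $0$ and the totally positive elements of a fractional ideal. A subgroup of finite index in the totally positive units acts on the indices, and multiplies the coefficients by prescribed non-zero constants. The completion of $M$ at $c$ consists of all the series obeying this rule. We say that $f$ vanishes at the cusps if all $a_{c,0}(f)$ are zero.

Let $M^{>C}$ be the submodule where $a_{c,\nu}=0$ for all $c$ and all $\nu$ with $\Nm(\nu)\le C$. The description of the completions shows that these submodules define the $I_N$-adic topology. It also shows that the coefficients on finitely many orbits of indices can be prescribed freely, subject to the rule above.

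\begin{lemma}\label{lem:cusps}
Let $W\subset H^0(U_\infty,\omega^\kk)$ be a $G$-stable subspace containing $I_N^nM$ for some $n$. Then $W$ contains every $f\in M$ which vanishes at the cusps.
\end{lemma}

\begin{proof}
Choose $C$ with $M^{>C}\subset W$. Choose a prime element $\varpi\equiv1\bmod N$, not dividing $p$, such that $\Nm(\varpi^2\nu)>C$ for all non-zero indices $\nu$ at all cusps. The Hecke operator $T$ of $\smat{\varpi}{0}{0}{\varpi^{-1}}\in\SL_2(F_\varpi)$ is a sum of translates by elements of $G$, so it preserves $W\cap M$. Its effect on expansions has the form
$$a_{c,\nu}(Th)=\alpha\,a_{c,\varpi^2\nu}(h)+\alpha'a_{c,\nu}(h)+\alpha''a_{c,\nu/\varpi^2}(h),$$
with scalars independent of $h$, and with $\alpha\ne0$ since $\varpi\nmid p$. We can therefore choose $h\in M^{>C}$ such that $a_{c,\nu}(Th)=a_{c,\nu}(f)$ whenever $\Nm(\nu)\le C$. Both $Th$ and $f-Th$ then lie in $W$.
\end{proof}

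\section{The Goren--Oort stratification}\label{sec:GO}

Let $Z_\beta$ be the vanishing locus of $H_\beta$. The $Z_\beta$ are smooth divisors meeting transversally \cite{GO}. Their union $Z$ is the complement of the ordinary locus, and is projective. We use the following case of \cite[\S5]{TX1}.

\begin{theorem}[Tian--Xiao]\label{thm:TX}
If $\ker\beta$ has residue degree one, then $Z_\beta$ is a union of components of the good reduction of a compact quaternionic Shimura variety of dimension $d-1$. Otherwise it is a $\PP^1$-bundle over such a union of dimension $d-2$. These descriptions hold in the limit over $N$, compatibly with the action of $G$.
\end{theorem}

For the rest of this section, $d=2$ and $p$ is inert. Fix a superspecial point $s\in X_\infty(\Fpbar)$. Its $F$-linear endomorphism algebra $B$ is the totally definite quaternion algebra over $F$ which is split at all finite places. Let $B^1$ be its group of elements of norm one, and identify $B\otimes\Ad_F^\infty$ with $M_2(\Ad_F^\infty)$, using the level structure of $s$ away from $p$. Put $\Gamma_N=B^1\cap K_N$. Let $\CT$ be the tree of $\SL_2(F_p)$, whose vertices fall into two orbits $V_1$ and $V_2$. The group $\Gamma_N$ acts freely on $\CT$.

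\begin{theorem}[\cite{St}, \cite{BG}; see also {\cite[\S4]{KR}}]\label{thm:ss}
The components of $Z\subset X_N$ are projective lines, and the dual graph of $Z$ is
$$B^1\backslash(\CT\times G/K_N)=\Gamma_N\backslash\CT,$$
compatibly with the action of $G$ as $N$ varies. The components of $Z_i$ correspond to $V_i$, and the superspecial points correspond to the edges.
\end{theorem}

This comes from Dieudonn\'e theory and holds for every $p$: a supersingular point with a quasi-isogeny to $s$ is given by two adjacent lattices in a plane over $W(\Fpbar)[1/p]$, at least one of which is rational over $F_p$. We write $s=[e_0,1]$, where the edge $e_0$ runs from $a_0\in V_1$ to $b_0\in V_2$.

Let $C_a$ be the component indexed by $a$. On a component of $Z_1$, the bundles $\omega_1,\omega_2$ have degrees $p,-1$ \cite[Lemma 4.4]{DK}, and the normal bundle is $\omega^{\hh_1}$. By this and symmetry, $C_a^2=-2p$ for all $a$. So if $\phi$ is a function on the vertices of $\Gamma_N\backslash\CT$ and $D_\phi=\sum\phi(a)C_a$, then
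\begin{equation}\label{eq:int}
D_\phi\cdot C_a=\sum_{b\sim a}\phi(b)-2p\,\phi(a).
\end{equation}

We now study the kernel $E$ of this pairing. Each $\phi\in E_N$ extends uniquely to a $B^1$-invariant function on the vertices of $\CT\times G/K_N$, and $G$ acts on $E$ by right translation. As a space of functions on $\CT$, a $G$-stable subgroup of $E$ is stable under $B^1$, which is dense in $\SL_2(F_p)$. The group $E$ itself is stable under $B^\times$, which acts transitively on the oriented edges.

We use twice the theorem of Chevalley \cite{Che} that, in a finitely generated subgroup of the multiplicative group of a number field, every subgroup of finite index contains a congruence subgroup of modulus prime to $p$.

\begin{lemma}\label{lem:extend}
There is a compact open subgroup $\widetilde K\subset\widetilde G$ such that $B^\times\cap\widetilde K\subset F^\times\Gamma_N$. Hence a $\Gamma_N$-invariant function on the vertices or edges of $\CT$ extends to a $B^\times$-invariant one on $\CT\times\widetilde G/\widetilde K$, supported on $B^\times(\CT\times\{1\})$.
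\end{lemma}

\begin{proof}
If $\widetilde K$ is small enough, then the norm of any $\gamma\in B^\times\cap\widetilde K$ is the square of some $\epsilon\in\CO_F[1/p]^\times$ with $\epsilon\equiv1\bmod N$, and $\epsilon^{-1}\gamma\in\Gamma_N$.
\end{proof}

Let $\Pi$ be the representation of $\GL_2(F_p)$ unitarily induced from the trivial character. It is irreducible, and its spherical function satisfies \eqref{eq:eigen}. Let $\pi$ be an automorphic representation of $B^\times$ with $\pi_\infty$ one-dimensional and $\pi_p\cong\Pi\otimes(\mu\circ\det)$. Suppose that $f\in\pi$ transforms by $\mu\circ\det$ under the stabilizer of $a_0$, and put
\begin{equation}\label{eq:phif}
\phi_f(ha_0,g)=\mu(\det h)^{-1}f(hg),\qquad h\in\GL_2(F_p),\ g\in\widetilde G.
\end{equation}
Then $\phi_f(\cdot,g)\in E\otimes\CC$ for every $g$. By Lemma~\ref{lem:extend}, such functions span $E\otimes\CC$.

Let $L/F$ be a CM extension in which $p$ splits. We call a unitary Hecke character $\psi$ of $L$ \emph{admissible} if its restriction to the id\`eles of relative norm one is trivial at $p$, and is $z\mapsto z^{\pm1}$ at each infinite place. The automorphic induction $\theta(\psi)$ then has weight two at infinity, up to twist, and its component at $p$ is a twist of $\Pi$. It therefore transfers to a representation $\pi(\psi)$ of $B^\times$ of the kind just considered.

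\begin{lemma}\label{lem:E}
The group $E$ has the following properties.
\begin{enumerate}
\item No non-zero $\phi\in E$ is constant on $V_1$ or on $V_2$.
\item Every character of $G_0/\{\pm1\}$ occurs in $E\otimes\CC$.
\item The group $G/\{\pm1\}$ acts faithfully on $E$, and $E$ has infinite rank.
\item For every edge $\{a,b\}$, the map $\phi\mapsto(\phi(a),\phi(b))$ sends $E$ onto $\ZZ^2$.
\item If the vertex $a$ is not on the edge $\{a',b'\}$, then there is $\phi\in E^{G_0}$ with $\phi(a')=\phi(b')=0$ and $\phi(a)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:eigen}, such a $\phi$ would be constant on both $V_i$, and this would force $(p^2+1)^2=4p^2$.

(2) Let $L_0$ be an imaginary quadratic field in which $p$ is inert, so that $p$ splits in the extension $L=FL_0$ of $F$. Write $L^1$ and $L_0^1$ for the tori of relative norm one. The compact group $L_0^1(\RR)\times L_0^1(\QQ_p)$ embeds in the ad\`elic quotient of $L_0^1$. So this quotient has a character $\xi_0$ which is $z\mapsto z$ at infinity and trivial at $p$. Let $\xi_1$ be any character of the quotient $Q$ of $L^1(\Ad_F^{p\infty})$ by the closure of $L^1(F)$. Then $(\xi_0\circ\Nm_{L/L_0})\xi_1$ extends to an admissible character $\psi$. The group $G_0$ acts on $\pi(\psi)$ by $\xi_1$ times a fixed character.

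It remains to see that $G_0/\{\pm1\}$ embeds in $Q$. An element of $G_0$ with trivial image lies in the closure of the finitely generated group $L^1(F)\cap\CO_L[1/p]^\times$. By Chevalley's theorem this closure is the profinite completion, so its torsion elements lie in $L$. Those of order dividing two are $\pm1$.

(3) If $\SL_2(F_v)$ fixes $\phi$ for some finite $v\ne p$, then $\phi$ is constant on $V_1$ by strong approximation, so $\phi=0$. A non-central normal subgroup of $G$ contains some $\SL_2(F_v)$. Hence the kernel of the action is central, and by (2) it is $\{\pm1\}$. The rank is infinite because $\SL_2(F_v)$ acts trivially on its finite-dimensional smooth representations.

(4) Otherwise there are a prime $\ell$ and a non-trivial relation $\alpha\phi(a)+\alpha'\phi(b)\equiv0\bmod\ell$, valid for all $\phi\in E$. Applying $B^\times$, we get the same relation on every oriented edge. So $\phi\bmod\ell$ is determined by its value at one vertex. But $E_N/\ell E_N$ embeds in the $\FF_\ell$-valued functions on the vertices, and its dimension is unbounded by (3).

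(5) Otherwise there are $r,r'\in\QQ$ with $\phi(a)=r\phi(a')+r'\phi(b')$ for all $\phi\in E^{G_0}$. The same relation holds for every translate of $(a,a',b')$ by $\SL_2(F_p)$. Some element of this group fixes $a'$ and $b'$ and moves $a$ to a vertex $a''$ at distance two from $a$. Thus $\phi(a)=\phi(a'')$, and likewise for all translates of $(a,a'')$. By (1) we get $E^{G_0}=0$, contrary to (2).
\end{proof}

\section{The main theorems}\label{sec:main}

In this section we first determine the units, and then show that they generate.

\begin{proof}[Proof of Theorem~\ref{thm:units}]
There are two cases.

\medskip
Case (1): $d>2$, or $p$ is not inert. The Shimura varieties in Theorem~\ref{thm:TX} have positive dimension, so by strong approximation $G$ acts trivially on their sets of components. The divisor of any $u\in\CU$ is therefore $G$-invariant, and $g\mapsto gu/u$ is a smooth character $G\to\Fpbar^\times$. Such a character is trivial. So $u$ is $G$-invariant, and is constant by Theorem~\ref{thm:chai}.

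\medskip
Case (2): $d=2$ and $p$ is inert. The divisor of a unit of level $N$ has degree zero on each $C_a$. By \eqref{eq:int} it is $D_\phi$ for some $\phi\in E_N$, and it determines the unit up to a constant.

Conversely, let $\phi\in E_N$. On a smooth projective toroidal compactification of $X_N$ we have $D_\phi^2=D_\phi\cdot Z=0$. Also $Z\cdot C_a=(p-1)^2$ for all $a$, so $Z^2>0$. By the Hodge index theorem $D_\phi$ is numerically trivial, and over $\Fpbar$ this implies that its class is torsion.

Let $m\ge1$ be minimal such that $mD_\phi$ is the divisor on $X_N$ of a function $h$. If $p\mid m$, then $dh/h$ is regular on $X_N$, hence zero by Lemma~\ref{lem:oneforms}. Then $h$ is a $p$-th power, contrary to minimality. So $p\nmid m$, and $h^{1/m}$ defines an \'etale $\mu_m$-torsor on $X_N$. By Lemma~\ref{lem:covers}, we have $h=u^m$ on some $X_{N'}$, and $u$ is a unit with divisor $D_\phi$. The statement on the rank is Lemma~\ref{lem:E}(3).
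\end{proof}

From now on, $d=2$ and $p$ is inert. We write $u_\phi$ for a unit with divisor $D_\phi$. Let $S\subset R$ be the set of finite sums of units. This is a $G$-stable subalgebra, and we put $S_N=S\cap R_N$. Let $\CL\subset\CF$ be the fraction fields of $S$ and $R$. By Lemma~\ref{lem:E}(4) we can fix units $t_1,t_2$ which are local equations for $Z_1,Z_2$ at $s$. They form a system of local parameters there.

\begin{lemma}\label{lem:field}
We have $\CL=\CF$.
\end{lemma}

\begin{proof}
The extension $\CF/\Fpbar(t_1,t_2)$ is separable algebraic. The Galois group $K_N$ of $\CF$ over $\Fpbar(X_N)$ acts faithfully on $\CL$ by Lemma~\ref{lem:E}(3), so $\CF=\CL\cdot\Fpbar(X_N)$. Hence $\CF/\CL$ is finite and separable.

Let $v$ be the monomial valuation on $\CF$ centred at $s$ with $v(t_1)=1$ and $v(t_2)=\sqrt2$. The subfield $\Fpbar(t_1,t_2)$ is dense for $v$, so the local degree of $\CF/\CL$ at $v$ is one. It suffices to show that any valuation $w$ on $\CF$ extending $v|_\CL$ is equal to $v$.

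Consider the centre of $w$ on $X_N^*$, for $N$ sufficiently divisible. It lies on $Z$, since $w(t_1)\ne0$. It lies on two components of $Z$, since $w(t_1)$ and $w(t_2)$ are independent over $\QQ$. So these centres define a superspecial point $s'$ of $X_\infty$. By Theorem~\ref{thm:ss}, we have $s'=sh$ for some $h\in G$. Let $r_1,r_2>0$ be the values of $w$ on local equations for $Z_1,Z_2$ at $s'$. Evaluating $v$ and $w$ on $u_\phi$ gives
\begin{equation}\label{eq:val}
\phi(a_0,1)+\sqrt2\,\phi(b_0,1)=r_1\phi(a_0,h)+r_2\phi(b_0,h)\qquad(\phi\in E).
\end{equation}

The stabilizer of $s$ in $G$ is $\Lambda=\{\gamma\in B^1:\gamma e_0=e_0\}$. It fixes $v$, so it permutes the finitely many extensions of $v|_\CL$. Therefore a subgroup $\Lambda'$ of finite index fixes $s'$, which means that $h\Lambda'h^{-1}\subset\Lambda$. The closure of $\Lambda'$ in $\SL_2(F_p)$ is open, so $\Lambda'$ spans $B$ over $F$, and $h$ normalizes $B$. By the Skolem--Noether theorem, $h=\gamma z$ with $\gamma\in B^\times$ and $z$ a scalar id\`ele. The norm of $\gamma$ is a square at almost all places, hence a square in $F$. We may thus assume that $\gamma\in B^1$ and $z\in G_0$.

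For $\phi\in E^{G_0}$, the right side of \eqref{eq:val} involves only the values of $\phi$ on the edge $\gamma^{-1}e_0$. If these vanish, then so do the integers $\phi(a_0)$ and $\phi(b_0)$. Lemma~\ref{lem:E}(5) gives $\gamma^{-1}e_0=e_0$, and we may take $h=z$.

Suppose that $z\ne\pm1$. The $G$-stable subgroup of $E$ on which $z$ acts by $-1$ is then non-zero, and on it \eqref{eq:val} reads
$$(1+r_1)\phi(a_0)+(\sqrt2+r_2)\phi(b_0)=0.$$
This relation propagates to all edges and makes $\phi$ constant on $V_1$, contrary to Lemma~\ref{lem:E}(1). Hence $s'=s$. A valuation centred at $s$ with rationally independent values on $t_1,t_2$ is monomial, so $w=v$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $x\in U_\infty(\Fpbar)$.
\begin{enumerate}
\item There are two units whose differentials form a basis of $\Omega^1$ at $x$.
\item If $y\in U^*_\infty(\Fpbar)$ and $u(x)=u(y)$ for all $u\in\CU$, then $y=x$.
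\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{thm:chai}, the form $dt_1\wedge dt_2$ is non-zero at $xg$ for some $g\in G$. Take $gt_1$ and $gt_2$.

(2) Fix $N$. By Lemma~\ref{lem:field}, there is a non-zero $a\in S$ with $R_N\subset S[1/a]$. For every large prime $\ell$, Theorem~\ref{thm:chai} gives $g\in G_\ell$ with $a(xg)\ne0$. The points $xg$ and $yg$ agree on $S$, and hence on $R_N$. So $y\in U_\infty$, and $y=xh^{(\ell)}$ for some $h^{(\ell)}\in gK_Ng^{-1}\subset K_NG_\ell$.

Fix one such prime $\ell_0$. Then $h^{(\ell)}=\gamma h^{(\ell_0)}$, where $\gamma$ stabilizes $x$. Since $x$ is ordinary, its $\CO_F$-linear endomorphism ring is an order in a CM extension $L$ of $F$, and $\gamma$ is an element of $L$ of relative norm one. Choose $\ell\ne\ell_0$ large, such that this order is maximal at $\ell$ and every prime of $F$ above $\ell$ is inert in $L$. (It suffices that the Frobenius at $\ell$ in the Galois closure of $L$ be complex conjugation.) Then $\gamma$ and $h^{(\ell_0)}$ are both integral at $\ell$, so $h^{(\ell)}\in K_N$. Thus $x$ and $y$ have the same image in $X_N$, for every $N$.
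\end{proof}

\begin{lemma}\label{lem:local}
The ring $R$ is integral over $S$, the algebra $S_N$ is finitely generated, and $R_N$ is finite over $S_N$. Let $J=S_N\cap I_N$. Then $JR_N$ has radical $I_N$, and $S[1/a]=R[1/a]$ for all $a\in J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}(4), each superspecial point of $X_\infty$ has a unit which vanishes along both components through it. These points form a compact set. So for $N$ sufficiently divisible, every point of $Z\subset X_N$ is a zero of a unit of level $N$ which is regular there. A valuation ring of $\CF$ containing $S$ therefore has its centre in $U_N^*$, and contains $R_N$. This proves that $R$ is integral over $S$. For any $N$, the ring $S$ is integral over $S_N=S^{K_N}$. Hence $R_N$ is finite over $S_N$, and $S_N$ is finitely generated by the Artin--Tate lemma.

The group $K_N$ acts transitively on the primes of $S$ above a given prime of $S_N$. By Lemma~\ref{lem:points}(2), a point of $U_N$ and a cusp thus have distinct images in $\operatorname{Spec}S_N$. This gives the assertion about $JR_N$.

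Let $\mathfrak m$ be a maximal ideal of $S$ not containing $a$. It lies under a point $x\in U_\infty(\Fpbar)$, and by Lemma~\ref{lem:points}(2) under no other point. Henselization commutes with integral extensions, so $R\otimes_SS_{\mathfrak m}^h$ is the henselian local ring of $U_\infty$ at $x$. By Lemma~\ref{lem:points}(1), this ring is the henselization of a polynomial ring on two elements of $S$. So $S_{\mathfrak m}^h$ maps onto it, and $(R/S)_{\mathfrak m}=0$ by faithful flatness. Since $S$ is a Jacobson ring, we get $(R/S)[1/a]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mm=(m_1,m_2)$, and let $W\subset H^0(U_\infty,\omega^{2\mm})$ be the span of the products in the statement. It is a $G$-stable $S$-module, and it generates $\omega^{2\mm}$ on $U_\infty$ by Lemma~\ref{lem:points}(1). For $a\in J$, the open set $a\ne0$ of $U_\infty$ is affine, with ring $R[1/a]=S[1/a]$. Hence
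$$W[1/a]=H^0(U_\infty,\omega^{2\mm})[1/a].$$
Put $M=H^0(U_N,\omega^{2\mm})$. The $S_N$-module $M/(W\cap M)$ is finitely generated, so it is killed by a power of $J$. By Lemma~\ref{lem:local}, $W$ contains $I_N^nM$ for some $n$. Lemma~\ref{lem:cusps} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
The lattice $\ZZ\hh_1+\ZZ\hh_2$ contains $(p^2-1)\ZZ^2$. Its image modulo $2$ is generated by $(1,1)$ if $p$ is odd, and is everything if $p=2$. So in (1) we can write $(k_1,k_2)=(2m_1,2m_2)+n_1\hh_1+n_2\hh_2$ with $m_i\ge0$, and apply Theorem~\ref{thm:main} to $fH_1^{-n_1}H_2^{-n_2}$. In (2) we take $m_1=m_2=0$, and clear the poles of the finitely many terms with a power of $H_1H_2$.
\end{proof}

\section{Symbols of modular units}

A \emph{cochain} on $\CT$ is an antisymmetric function on the oriented edges. It is \emph{harmonic} if its sum over the edges leaving any vertex is zero. Let $\CH_N=H_1(\Gamma_N\backslash\CT,\QQ)$ be the space of $\Gamma_N$-invariant rational harmonic cochains, and put $\CH=\bigcup_N\CH_N$. For $\phi,\phi'$ satisfying \eqref{eq:eigen}, the cochain
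$$(\phi\wedge\phi')(a,b)=\phi(a)\phi'(b)-\phi(b)\phi'(a)$$
is harmonic. We shall deduce Theorem~\ref{thm:symbols} from the following.

\begin{theorem}\label{thm:wedge}
The cochains $\phi\wedge\phi'$ with $\phi,\phi'\in E$ span $\CH$.
\end{theorem}

Let $\widetilde\CH$ be the space of smooth $B^\times$-invariant complex harmonic cochains on $\CT\times\widetilde G$. The formula $f_c(hg)=c(he_0,g)$ identifies it with the Iwahori-fixed vectors in the sum of the automorphic representations $\sigma$ of $B^\times$ with $\sigma_\infty$ trivial and $\sigma_p$ the Steinberg representation $\mathrm{St}$. Fix such a $\sigma$, and let $\sigma'$ be its transfer to $\GL_2$. For a Hecke character $\chi$ of a quadratic extension $L$ of $F$, we say that $\sigma$ or $\sigma'$ has a \emph{$\chi$-period} if $\chi^{-1}$ occurs in the restriction of one of its forms to $L^\times\backslash\Ad_L^\times$. We need two periods, for the same $L$, with characters trivial at $p$. The first is found by the method of Burger and Sarnak \cite{BS}.

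\begin{lemma}\label{lem:definite}
There is $t\in B^1$, with trace in $\ZZ[1/p]$ but not in $\ZZ$, such that $\sigma$ has a $\chi'$-period for a finite order character $\chi'$ of $L=F(t)$ which is trivial on $L_p^\times$.
\end{lemma}

\begin{proof}
Let $D$ be a definite quaternion algebra over $\QQ$ ramified at a single finite prime, different from $p$ and inert in $F$. Then $D\otimes F\cong B$. The tree $\CT'$ of $D^1(\QQ_p)$ is a $(p+1)$-regular subtree of $\CT$, and we may assume that it contains $e_0$. Choose $c$ in $\sigma$ with $c(\cdot,1)\ne0$, fixed by some $K_N$. For $g\in G$, it defines a cochain $c(\cdot,g)$ on the finite graph $(D^1\cap gK_Ng^{-1})\backslash\CT'$. We claim that these cochains are not all exact.

Suppose that they are. Let $P=1-dd^*/(2p+2)$, acting on cochains on $\CT'$. The finite graphs are Ramanujan \cite[Chapter 7]{Lu}. So on their exact cochains $P$ has norm at most $\rho=1-(\sqrt p-1)^2/(2p+2)<1$. Let $Y=B^1\backslash\SL_2(\Ad_F^\infty)$. For $y=(h,g)\in Y$, put
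$$c_y(e)=c(he,g),\qquad \Psi_n(y)=P^n(c_y|_{\CT'})(e_0)\,\overline{c_y(e_0)}.$$
For every $g\in G$, the mean of $\Psi_n(yg)$ over $y\in D^1\backslash D^1(\Ad^\infty)$ is a mean over the edges of the corresponding finite graph. It therefore has absolute value at most $\rho^n\sup|c|^2$.

By strong approximation, the orbits of $G$ in $Y$ are dense. So on a finite quotient of $Y$ through which $\Psi_n$ factors, some average of Hecke operators from $G$ is a Markov operator with positive entries. Its powers show that the mean of $\Psi_n$ over $Y$ is a uniform limit of convex combinations of $G$-translates of $\Psi_n$. This mean thus obeys the same bound. In other words, $P^n(w|_{\CT'})(e_0)\to0$, where
$$w(e)=\int_Yc_y(e)\overline{c_y(e_0)}\,dy.$$

The cochain $w$ is harmonic on $\CT$ and invariant under the stabilizer of $e_0$, and $w(e_0)>0$. So $w(e)=p^{-2j}w(e_0)$ on the edges at distance $j$ from $e_0$, oriented coherently with $e_0$. The cochain $w'(e)=p^{-j}$ on $\CT'$ is square-summable, and spans the harmonic cochains on $\CT'$ fixed by the stabilizer of $e_0$. On square-summable cochains, $P^n$ converges strongly to the projection onto the harmonic ones. Hence $P^n(w|_{\CT'})(e_0)$ tends to $\langle w,w'\rangle/\langle w',w'\rangle>0$. This contradiction proves the claim.

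So there are $g\in G$ and $t\in D^1\cap gK_Ng^{-1}$ such that $c(\cdot,g)$ has non-zero mean along the axis of $t$. The element $t$ is integral away from $p$ and hyperbolic at $p$, which gives the assertion about its trace. If $he_0$ lies on the axis, then $y\mapsto f_c(yhg)$ factors through a finite quotient of $L^\times\backslash\Ad_L^\times$, and has non-zero mean on the image of $L_p^\times$. One of the characters occurring in it is therefore trivial on $L_p^\times$.
\end{proof}

Note that $L$ is a CM field in which $p$ splits. For the second period we use modular symbols on the tree, in the manner of Darmon \cite{Da}.

\begin{lemma}\label{lem:indefinite}
The representation $\sigma'$ has a $\chi$-period for a character $\chi$ of the same field $L$ which is trivial on $L_p^\times$ and equal to $(z/\bar z)^{\pm1}$ at each infinite place.
\end{lemma}

\begin{proof}
A suitable holomorphic Iwahori-fixed vector of $\sigma'$ gives a non-zero harmonic cochain $c$ on $\CT$ with values in the holomorphic $2$-forms on $\uhp^2$. It satisfies $\gamma^*c(\gamma e)=c(e)$ for $\gamma$ in a principal congruence subgroup $\Gamma\subset\SL_2(\CO_F[1/p])$, say of level $N$, and each $c(e)$ is a cusp form.

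For $x,y$ vertices of $\CT$ or points of $\PP^1(F)$, let $c\{x,y\}$ be the sum of $c$ along the path from $x$ to $y$. This converges locally uniformly. Indeed, $\Gamma$ contains $\delta=\smat{p^m}{0}{0}{p^{-m}}$ for some $m>0$. If $c(e)=f(z)\,dz_1dz_2$, then the edges $\delta^{-n}e$, which tend to $\infty$, contribute $p^{4mn}f(p^{2mn}z)\,dz_1dz_2$, and this decays rapidly. The other points of $\PP^1(F)$ are treated by conjugation.

Call $\gamma\in\Gamma$ \emph{special} if it has the trace of a non-trivial power of $t$, and acts trivially on $\Omega^2$ at its fixed point $z\in\uhp^2$. The value $c\{x,\gamma x\}(z)$ is then independent of $x$. We claim that it is non-zero for some special $\gamma$. Suppose not, and write $c\{\infty,0\}=h(z)\,dz_1dz_2$.

Let $\lambda\in\CC$ be an eigenvalue of $t$. It has absolute value one and is not a root of unity. Take $b\in N\CO_F[1/p]$ with real embeddings $b_1>0>b_2$. For all $n$ divisible by some $n_0$, the number $\zeta=\lambda^n$ satisfies $\xi:=(\zeta+\zeta^{-1}-2)/b\in N\CO_F[1/p]$. If $\operatorname{Im}\zeta>0$, then $\gamma=\smat10b1\smat1\xi01$ has fixed point
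$$z=\Bigl(\frac{1-\zeta^{-1}}{b_1},\frac{1-\zeta}{b_2}\Bigr),\qquad\text{and}\qquad z+\xi=(\zeta z_1,\zeta^{-1}z_2).$$
Its automorphy factors at $z$ are $\zeta$ and $\zeta^{-1}$, so $\gamma$ is special. The matrix $\smat10b1$ fixes $0$, sends $\infty$ to $\gamma\infty$, and sends $z+\xi$ to $z$ with Jacobian one. Hence
$$0=c\{\infty,\gamma\infty\}(z)=\bigl(h(z)-h(z+\xi)\bigr)dz_1dz_2.$$
The possible $\zeta$ are dense in the upper half circle, and the possible $b$ are dense in their quadrant. By continuity,
$$h(iy_1e^{-i\alpha},iy_2e^{i\alpha})=h(iy_1e^{i\alpha},iy_2e^{-i\alpha})\qquad(y_1,y_2>0,\ 0<\alpha<\pi/2).$$
Differentiating at $\alpha=0$ and continuing analytically, we find that $z_1\,\partial h/\partial z_1=z_2\,\partial h/\partial z_2$. So $h$ is locally a function of $z_1z_2$.

The same argument applies to every translate of $c$ by $\SL_2(F)$. Put $X=z_1z_2$ and $Y=(z_1-1)(z_2-1)$, which are local coordinates where $z_1\ne z_2$. Using the maps $z\mapsto z-1$ and $z\mapsto(z-1)/z$, we see that the relation $c\{\infty,1\}-c\{\infty,0\}=c\{0,1\}$ has locally the form
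$$h_1(Y)-h(X)=X^{-2}h_2(Y/X).$$
By Euler's identity, $Xh'(X)+2h(X)$ is constant, so $h$ is a linear combination of $1$ and $X^{-2}$. But invariance under $\delta$ gives $h(z)=p^{4m}h(p^{2m}z)$, and so $h=0$.

Applying this to the translates of $c$, we get $c\{x,y\}=0$ for all $x,y\in\PP^1(F)$. Then, for each vertex $a$, the form $c\{\infty,a\}$ is modular for the stabilizer $\Gamma_a$. For an edge $(a,a')$ we have $c(a,a')=c\{\infty,a'\}-c\{\infty,a\}$. By harmonicity, the cusp form $c(a,a')$ has trace zero to both $\Gamma_a$ and $\Gamma_{a'}$. It is thus orthogonal to itself for the Petersson product, so $c=0$. This contradiction proves the claim.

Take a special $\gamma$ as in the claim, so that $F(\gamma)\cong L$. Choosing $x$ on the axis of $\gamma$, we see that the periodic sequence $c(e)(z)$ has non-zero mean along the axis. Translate the automorphic form so that it is based at $z$ and at an edge of the axis. Its restriction to $\Ad_L^\times$ is a finite sum of Hecke characters of the stated type at infinity, and has non-zero mean along $L_p^\times$. One of these characters is therefore trivial on $L_p^\times$.
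\end{proof}

We now recall the results on periods which we need. All representations are unitary.
\begin{itemize}
\item If $\sigma$ or $\sigma'$ has a $\chi$-period, then $L(\frac12,\sigma'\times\theta(\chi))\ne0$. Moreover, at each finite place $v$ the root number $\epsilon_v(\sigma'\times\theta(\chi))$ is a sign depending only on $L_v$ and the central character of $\sigma'_v$, since the algebra is split at $v$. These are the theorems of Waldspurger and of Tunnell and Saito; see \cite[Theorems 1.3 and 1.4]{YZZ}.
\item Three generic representations of $\GL_2(F_v)$, whose central characters have trivial product, have an invariant trilinear form either on $\GL_2(F_v)$ or after transfer to the division algebra, but not both. It is unique up to a scalar, and for finite $v$ the first case holds if and only if the triple root number is $1$ (\cite{P1}, \cite{P2}).
\item If the triple product $L$-function of three such cuspidal representations is non-zero at $\frac12$, then the integral of a product of three forms is non-zero on their transfers to some quaternion algebra \cite{HK}.
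\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Let $\widetilde\CH'\subset\widetilde\CH$ consist of those $c$ for which every $c(\cdot,g)$ is a complex linear combination of cochains $\phi\wedge\phi'$. It is $\widetilde G$-stable, and by Lemma~\ref{lem:extend} it suffices to prove that $\widetilde\CH'=\widetilde\CH$. By multiplicity one, it is enough to show that $\widetilde\CH'$ pairs non-trivially with each $\sigma$.

Take $L,\chi',\chi$ as in the two lemmas. Both characters restrict on $\Ad_F^\times$ to the inverse of the central character of $\sigma$. By Hilbert's Theorem 90, there is a unitary Hecke character $\psi_2$ of $L$ with $\psi_2(y/\bar y)=\chi(y)/\chi'(y)$. Put $\psi_1=\chi/\psi_2$. The conditions at $p$ and at infinity show that $\psi_1$ and $\psi_2$ are admissible. The parameter of $\theta(\psi_1)\times\theta(\psi_2)$ is the sum of those of $\theta(\chi)$ and $\theta(\chi')$. Therefore
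$$L(\tfrac12,\theta(\psi_1)\times\theta(\psi_2)\times\sigma')=L(\tfrac12,\sigma'\times\theta(\chi))\,L(\tfrac12,\sigma'\times\theta(\chi'))\ne0,$$
and the triple root number is $1$ at every finite place. At infinity the three representations have weight two, and the trilinear form lives on Hamilton's quaternions. The algebra given by \cite{HK} is thus $B$, and $\int f_1f_2f$ is a non-zero form on $\pi(\psi_1)\otimes\pi(\psi_2)\otimes\sigma$.

This form is the product of a form away from $p$ and the unique form on $\Pi\otimes\Pi\otimes\mathrm{St}$; the two twists at $p$ cancel because $\chi$ is trivial on $L_p^\times$. We can write the local form down. Realize $\Pi$ as the span of the spherical functions $\Xi_a$ on $\CT$, normalized by $\Xi_a(a)=1$, and realize the smooth dual of $\mathrm{St}$ as the smooth harmonic cochains. Then $\wedge$ is an invariant trilinear form, and evaluation at $e_0$ is the Iwahori-fixed vector of $\mathrm{St}$. We have
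$$(\Xi_{a_0}\wedge\Xi_{b_0})(e_0)=1-\Bigl(\frac{2p}{p^2+1}\Bigr)^2\ne0.$$
So there are $f_i\in\pi(\psi_i)$ as in \eqref{eq:phif}, and $c$ in $\sigma$, such that
$$\int\phi_{f_1}(ha_0,g)\,\phi_{f_2}(hb_0,g)\,c(he_0,g)\,dh\,dg\ne0.$$
Since $c$ is antisymmetric, this is half the pairing of $c$ with $\phi_{f_1}\wedge\phi_{f_2}$. The latter lies in $\widetilde\CH'$, because the characters by which $B^\times$ acts on $\phi_{f_1}$ and $\phi_{f_2}$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symbols}]
The double residues at the superspecial points define a map
$$H^2(\overline U_N,\QQ_\ell(2))\longrightarrow\CH_N\otimes\QQ_\ell.$$
By the weight spectral sequence its kernel has negative weights, so it is injective on Tate classes. The cup product $(u_\phi)\cup(u_{\phi'})$ is a Tate class, with residue $\phi\wedge\phi'$ up to a fixed sign. For compatible compactifications, $\overline U_{N'}\to\overline U_N$ is proper, and the compactified map is \'etale over $Z$. So the trace corresponds on residues to summation over $\Gamma_N/\Gamma_{N'}$.

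By Theorem~\ref{thm:wedge}, any $c\in\CH_N$ is a linear combination of cochains $\phi\wedge\phi'$ with $\phi,\phi'\in E_{N'}$, for some multiple $N'$ of $N$. The trace of the corresponding combination of cup products has residue $\pm[\Gamma_N:\Gamma_{N'}]\,c$. These traces therefore map onto $\CH_N\otimes\QQ_\ell$, and both assertions follow.
\end{proof}

\end{document}
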